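\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\F}{\mathbb{F}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BA}{\mathbb{A}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calA}{\mathcal{A}}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{conj}{Conjecture}

\begin{document}

\title{Pointless abelian fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bernasconi and Filipazzi conjecture that a smooth projective variety over $\F_q$ with nef anticanonical class has a rational point once $q$ is large in terms of the dimension. We prove this, in every dimension and every characteristic, for varieties fibered in torsors under abelian varieties over a curve or over a projective space. When the base is a curve we find the optimal bound, and it does not depend on the dimension: there is a rational point whenever $q\ge 13$, but there need not be one when $q=11$.
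\end{abstract}

\maketitle

\section{Introduction}
\label{S-intro}

Must a Calabi--Yau variety over a large finite field have a rational point? Deligne's estimates provide one when the field is large compared with the Betti numbers of the variety. But from dimension $3$ onward we do not know how to bound these numbers, so the following conjecture is not a consequence of those estimates. It is due to Bernasconi and Filipazzi~\cite{BF}, and it extends a conjecture of Patakfalvi and Zdanowicz~\cite{PZ}; see also~\cite[Conj.~1.1]{BT}.

\begin{conj}
For every $d\ge1$ there is an integer $q_d$ such that, for all $q\ge q_d$, every smooth projective $d$-dimensional variety $X$ over $\F_q$ with $-K_X$ nef has a rational point.
\end{conj}

We say that a variety is {\em pointless\/} when it has no rational points. Curves of genus at most $1$ over finite fields are never pointless, and by a theorem of Esnault~\cite{Esnault} neither are smooth Fano varieties. For $d=2$ only K3 surfaces can be pointless. Auel, Engel, Kedlaya, and Shaikh~\cite{AEKS}, and independently Brandhorst and Takada~\cite{BT}, have recently shown that pointless K3 surfaces exist exactly when $q\le 11$. For $d=3$, Bernasconi and Filipazzi treat varieties of negative Kodaira dimension, and varieties with trivial canonical class and nonzero first Betti number, in characteristic greater than~$5$. Their results leave out the Calabi--Yau threefolds with $b_1=0$. In general $q_d$ must grow with $d$, because for every prime $p\ge5$ the Calabi--Yau hypersurface
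$$x_1^{p-1}+\cdots+x_{p-1}^{p-1}=0$$
is pointless over~$\F_p$.

By an {\em abelian fibration\/} we mean a surjective morphism $f\colon X\to B$ of smooth projective varieties whose generic fiber is a torsor under an abelian variety of positive dimension. We make no assumptions about sections, polarizations, or singular fibers. In this paper we prove the conjecture for abelian fibrations over curves and over projective spaces.

\begin{thm}
\label{T-curve}
\
\begin{enumerate}
\item Let $X\to C$ be an abelian fibration over $\F_q$, where $C$ is a curve and $-K_X$ is nef. If $q\ge13$ then $X$ has a rational point.
\item For every $d\ge2$ there is an abelian fibration $X\to\BP^1$ over $\F_{11}$ such that $X$ is pointless, has dimension $d$, and has trivial canonical class.
\end{enumerate}
\end{thm}

\begin{thm}
\label{T-projective}
Let $X\to\BP^n$ be an abelian fibration over $\F_q$ of relative dimension~$g$, with $-K_X$ nef. If $q\ge 18\cdot 4^{4g^2}(n+1)$ then $X$ has a rational point.
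\end{thm}

Theorem~\ref{T-curve} applies, for example, to all Calabi--Yau threefolds fibered in abelian surfaces. Theorem~\ref{T-projective} applies to hyperk\"ahler varieties with a generically smooth Lagrangian fibration over $\BP^n$, whatever their deformation type. We do not prove the conjecture in full: our arguments need a fibration, defined over the ground field.

The first part of Theorem~\ref{T-curve} is a special case of an inequality that holds over base curves of every genus.

\begin{thm}
\label{T-inequality}
Let $f\colon X\to C$ be an abelian fibration over $\F_q$, where $C$ is a curve and $-K_X$ is nef on the fibers of~$f$. Then $K_{X/C}\sim_\BQ f^*L$ for a $\BQ$-divisor $L$ on~$C$, and if $X$ is pointless then
$$\#C(\F_q)\le\frac{6480}{929}\deg L.$$
\end{thm}

The plan of the proof is to make every rational point of $C$ pay for a share of $\deg L$. We write $\deg L$ as the stable height of the abelian variety plus a sum of nonnegative local terms. A pointless fiber either has local term at least $1/6$, or lies over a place of semistable reduction with nontrivial component group. In the second case Zarhin's trick and a formula of de~Jong and Shokrieh~\cite{dJS} show that the place contributes at least $929/6480$ to the height. This number comes from the Voronoi cell of the $E_8$ lattice. It exceeds $1/7$ by about $0.0005$, which is just enough to handle $q=13$.

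The closest earlier result is the case of Theorem~\ref{T-curve} in which $X$ is a K3 surface; see~\cite[Prop.~5.2]{AEKS} and~\cite[Thm.~1.4]{BT}. There each pointless fiber uses up at least $2$ of the Euler number~$24$. That argument does not extend to higher dimensions, where singular fibers can have Euler number $0$ and the Euler number of $X$ is not under control. Our local terms are modeled on the discriminant part of the canonical bundle formula~\cite{Kawamata} and on its relation with the base change conductor~\cite{HalleNicaise}. Bounds for bad reduction in terms of the height, with constants that depend on the dimension, appear in~\cite{HindryPacheco}.

Section~\ref{S-defect} defines and estimates the local terms, and Section~\ref{S-height} gives the lower bound for the height. We prove the theorems in Section~\ref{S-proof}, except for the second part of Theorem~\ref{T-curve}, which is the subject of Section~\ref{S-examples}.

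\subsubsection*{Conventions}
Varieties are geometrically integral, and base curves are smooth and projective. The letter $\ell$ denotes a prime different from the characteristic. Component groups of N\'eron models are always taken over the algebraic closure of the residue field. We use standard facts about N\'eron models and semistable reduction from~\cite{BLR} and~\cite[Exp.~IX]{SGA7}.

\section{The defect of a degenerate fiber}
\label{S-defect}

In this section the ground field is algebraically closed. Let $f\colon X\to B$ be an abelian fibration of relative dimension $g$ such that $-K_X$ is nef on the fibers of~$f$. Let $K$ be the function field of $B$, and let $A$ be the abelian variety under which $X_K$ is a torsor. The one-dimensional spaces $H^0(X_K,\Omega^g)$ and $H^0(A,\Omega^g)$ are canonically isomorphic. We identify them, and we fix a nonzero element~$\eta$.

Let $\Gamma$ be a prime divisor on $B$, with local ring $R$, uniformizer $t$, and valuation $v$ normalized by $v(t)=1$. We keep this normalization whenever we extend $v$ to a larger field. The scheme $X_R$ is regular, and its special fiber $Y$ is connected. We attach two rational numbers to $\eta$ and~$\Gamma$.

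First, view $\eta$ as a rational section of $\omega_{X_R/R}$. Its divisor is supported on $Y$. Let $a=a_\Gamma$ be the largest rational number for which $D=\dv(\eta)-aY$ is effective. If $D$ were nonzero, some component of $Y$ would meet $D$ without being contained in it. That component would contain a curve on which $D$, and hence $K_X$, has positive degree. Therefore
$$\dv(\eta)=a_\Gamma Y \quad\text{on } X_R.$$

Second, choose a finite extension of $K$, and an extension of $v$ to it, at which $A$ has semistable reduction. Let $\eta_0$ generate the invariant $g$-forms on the corresponding N\'eron model, and set
$$s_\Gamma=v(\eta/\eta_0).$$
This does not depend on the choices, because the identity component of a semistable N\'eron model commutes with base change and because the extensions of $v$ to a normal extension of $K$ are conjugate.

We call $\delta_\Gamma=a_\Gamma-s_\Gamma$ the {\em defect\/} of $f$ along~$\Gamma$. It does not depend on~$\eta$. If we put
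$$L=\sum_\Gamma a_\Gamma\Gamma \qquad\text{and}\qquad M=\sum_\Gamma s_\Gamma\Gamma,$$
then
\begin{equation}
\label{EQ-formula}
K_{X/B}\sim_\BQ f^*L \qquad\text{and}\qquad L=M+\sum_\Gamma\delta_\Gamma\Gamma,
\end{equation}
where the first relation holds over the complement of a closed subset of $B$ of codimension at least~$2$.

\begin{lem}
\label{L-defect}
Let $\xi$ be a point of $Y$, let $z_1,\ldots,z_c$ be a regular system of parameters of $\calO=\calO_{X,\xi}$, and give the $z_i$ positive integer weights $w_i$ with sum~$W$. Let $N$ be the largest integer such that $t$ lies in the ideal generated by the monomials of weight at least~$N$. Then
$$\delta_\Gamma\ge 1-W/N.$$
In particular $\delta_\Gamma\ge0$, and $\delta_\Gamma\ge1/2$ if $Y$ is not reduced. If $\delta_\Gamma=0$ then $A$ has semistable reduction along~$\Gamma$.
\end{lem}

\begin{proof}
Write $t=\sum u_\alpha z^\alpha$, where $u_\alpha\in\calO$ and each monomial has weight $w\cdot\alpha\ge N$. Introduce variables $\pi,y_1,\ldots,y_c$ and set
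$$\tau=\sum u_\alpha\pi^{w\cdot\alpha-N}y^\alpha.$$
Let $V$ be the closed subscheme of $\Spec\calO[\pi,y_1,\ldots,y_c]$ defined by
$$z_1=\pi^{w_1}y_1,\quad\ldots,\quad z_c=\pi^{w_c}y_c,\quad \tau=1.$$
On $V$ we have $t=\pi^N$, so $V$ is a scheme over the discrete valuation ring $R_1=R[\pi]/(\pi^N-t)$. Its generic fiber is that of $\Spec(\calO\otimes_R R_1)$. Its special fiber is the hypersurface $\bar\tau=1$ in affine $c$-space over the residue field of $\xi$, where $\bar\tau$ is weighted homogeneous of degree $N$ and is nonzero by the choice of~$N$. So the special fiber is nonempty, and $\pi$ together with the $c+1$ equations forms a regular sequence. Thus $V$ is a flat local complete intersection over~$R_1$.

Let $\theta$ generate $\omega_{X_R/R}$ at~$\xi$. On the generic fiber we have $y_i=\pi^{-w_i}z_i$ and $\tau-1=\pi^{-N}(t-\pi^N)$, so the adjunction formula shows that
$$\pi^{N-W}\theta \quad\text{generates}\quad \omega_{V/R_1}.$$
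Replacing $\Spec\calO$ with a small neighborhood of $\xi$, we may take $V$ to be of finite type over~$R_1$.

Now we use the reduced fiber theorem~\cite[Tag~09IL]{Stacks}. It provides a discrete valuation ring $R'$ over $R_1$, in a finite extension $K'$ of its fraction field, such that the normalization $V'$ of $V_{R'}$ is smooth over $R'$ at the generic points of its special fiber. This remains true if we enlarge $K'$, so we may assume that $A$ is semistable over $R'$ and that $X_{K'}\cong A_{K'}$. Let $\zeta$ be one of these generic points, lying over~$\xi$. By the N\'eron mapping property, $\eta_0$ is regular at~$\zeta$. By duality for finite morphisms, $\omega_{V'/R'}$ is the product of the conductor ideal of $V'\to V_{R'}$ with the pullback of $\omega_{V/R_1}$. Hence
$$\eta_0=\psi\,\pi^{N-W}\theta$$
for some $\psi$ in the conductor at~$\zeta$. Extend $v$ by the valuation at~$\zeta$. The divisor of $\eta/\theta$ near $\xi$ is $a_\Gamma Y$, so $v(\eta/\theta)=a_\Gamma$, and we obtain
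\begin{equation}
\label{EQ-defect}
\delta_\Gamma=1-W/N+v(\psi)\ge 1-W/N.
\end{equation}
If $\xi$ is the generic point of a component of multiplicity $m$ and $w_1=1$, this says that $\delta_\Gamma\ge1-1/m$. As $Y$ has no embedded points, the second statement follows.

Suppose that $\delta_\Gamma=0$. Then $Y$ is reduced, and we may scale $\eta$ so that $a_\Gamma=s_\Gamma=0$. Take $\xi$ to be a generic point of $Y$, with $z_1=t$ and $w_1=1$, so that $V$ is a neighborhood of $\xi$ in~$X_R$. By~\eqref{EQ-defect} the conductor is trivial at $\zeta$, so $X_R$ is smooth over $R$ at~$\xi$. The torsor $X_K$ therefore splits over an \'etale extension of~$R$. Let $\calA$ and $\calA'$ be the N\'eron models of $A$ over $R$ and $R'$, and let $\eta_1$ generate the invariant $g$-forms on~$\calA$. The N\'eron mapping property shows that $\eta_1$ is regular at $\xi$, so $v(\eta_1/\eta_0)=v(\eta_1/\eta)\ge0$. The natural map $\calA_{R'}\to\calA'$ gives the opposite inequality. Thus this map is \'etale, and the identity component of the special fiber of $\calA$ is semiabelian.
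\end{proof}

\section{Heights and component groups}
\label{S-height}

Let $K$ be the function field of a curve over an algebraically closed field, and let $A$ be an abelian variety over~$K$. Choose a finite extension $K'$ over which $A$ is everywhere semistable. The {\em stable height\/} $h(A)$ is the degree of the line bundle of invariant top-degree forms on the N\'eron model of $A_{K'}$, divided by $[K':K]$. In the situation of Section~\ref{S-defect}, with $B$ a curve, we have $h(A)=\deg M$.

For a positive definite lattice $\Lambda$, let $\varrho(\Lambda)$ be the average of $\langle x,x\rangle$ over the Voronoi cell of~$\Lambda$. We will use the following results.
\begin{enumerate}
\item[(a)] The variety $Z=(A\times A^\vee)^4$ has a principal polarization over~$K$~\cite{Zarhin}. Moreover $h(A^\vee)=h(A)$~\cite[Ch.~IX]{MB}, so $h(Z)=8h(A)$.
\item[(b)] At a place $v$ where a principally polarized abelian variety is semistable, the monodromy pairing makes the character group of the toric part of the reduction into a positive definite integral lattice~$\Lambda_v$. The component group is $\Lambda_v^*/\Lambda_v$, and a base extension multiplies the pairing by the ramification index~\cite[Exp.~IX, \S\S10--11]{SGA7}.
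\item[(c)] If $Z$ is principally polarized and everywhere semistable, then
$$h(Z)\ge\sum_v\varrho(\Lambda_v).$$
Indeed, by the function field form of the formula of de~Jong and Shokrieh \cite[\S1]{dJS}, the difference of the two sides is $2\dim Z$ times the N\'eron--Tate height of a symmetric theta divisor, and this height is nonnegative.
\item[(d)] The positive definite unimodular lattices of rank $8$ are $\BZ^8$ and $E_8$, and we have $\varrho(\BZ^8)=2/3$ and $\varrho(E_8)=929/1620$ \cite[Ch.~16 and~21]{ConwaySloane}.
\end{enumerate}
To check the normalization in (c), note that a fiber of type $\mathrm{I}_m$ on an elliptic surface has $\varrho(\Lambda_v)=m/12$.

\begin{lem}
\label{L-height}
Suppose that $A$ has bad semistable reduction at $m$ places of $K$, and that at $m'$ of these places the component group is nontrivial. Then, whatever the reduction at the other places,
$$h(A)\ge\frac{m}{18} \qquad\text{and}\qquad h(A)\ge\frac{929}{6480}\,m'.$$
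\end{lem}

\begin{proof}
Apply (c) to $Z=(A\times A^\vee)^4$ over a finite extension of~$K$. By (a) and (b) we get
$$h(A)\ge\sum_v\varrho(\Lambda_v)/8,$$
where $v$ runs over the $m$ given places. Fix one of them, and suppose that $A$ has toric rank $r\ge1$ there and component group of order~$\phi$. The same is then true of~$A^\vee$. So $\Lambda=\Lambda_v$ has rank $8r$ and determinant~$\phi^8$.

Among sets of a given volume, a ball centered at the origin has the smallest second moment. Writing $j=4r$ and using $j!>((j+1)/e)^j$, we find that
$$\varrho(\Lambda)\ge\frac{j}{j+1}\cdot\frac{(j!)^{1/j}}{\pi}\,\phi^{1/r}>\frac{8r\,\phi^{1/r}}{2\pi e}.$$
Thus $\varrho(\Lambda)/8>r\phi^{1/r}/18$, which proves the first inequality.

Now suppose that $\phi\ge2$. Unless $r=1$ and $\phi=2$, we have $r\phi^{1/r}\ge2\sqrt2$, and $2\sqrt2/18>929/6480$. If $r=1$ and $\phi=2$, then $\Lambda$ has rank $8$ and $\Lambda^*/\Lambda\cong(\BZ/2\BZ)^8$. Hence the pairing on $\Lambda$ is twice a unimodular one, and (d) gives
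$$\frac{\varrho(\Lambda)}{8}\ge\frac{2}{8}\cdot\frac{929}{1620}=\frac{929}{6480}.$$
This proves the second inequality.
\end{proof}

\section{Proofs of the theorems}
\label{S-proof}

We return to varieties over $\F_q$. Defects and heights are computed after extending scalars to an algebraic closure $k$ of~$\F_q$. The following lemma connects the two preceding sections with rational points.

\begin{lem}
\label{L-fiber}
Let $f\colon X\to C$ be as in Theorem~{\rm\ref{T-inequality}}, and let $b$ be a rational point of $C$ whose fiber has no rational points. If $\delta_b<1/6$, then $A$ has semistable reduction at $b$, with nontrivial component group.
\end{lem}

\begin{proof}
Let $Y$ be the fiber of $X_k$ over $b$, and let $t$ be a uniformizer at~$b$. Lemma~\ref{L-defect} shows that $Y$ is reduced.

We claim that $Y$ is seminormal; that is, a rational function on $Y$ is regular wherever its square and its cube are. Since $Y$ is Cohen--Macaulay, it is enough to check this at a singular point $\xi$ of codimension $1$ in~$Y$. The ring $\calO_{X_k,\xi}$ is regular of dimension~$2$; let $\kappa$ be its residue field. If $t$ had multiplicity at least $3$ at $\xi$, Lemma~\ref{L-defect} with weights $(1,1)$ would give $\delta_b\ge1/3$. So the leading form of $t$ is a binary quadratic form $Q$ over~$\kappa$. If $Q$ had a repeated factor over $\kappa$, we could choose parameters with $Q$ a multiple of $z_2^2$, and the weights $(2,3)$ would give $N\ge6$ and $\delta_b\ge1/6$. So $Q$ is squarefree.

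Let $\mathfrak m$ be the maximal ideal of $O=\calO_{Y,\xi}$, and choose the parameters so that $z_2^2$ occurs in~$Q$. The blowup $O'=O+O\cdot(z_2/z_1)$ satisfies $z_1O'=\mathfrak m$, and $O'/\mathfrak m=\kappa[u]/(Q(1,u))$ is reduced. Hence $O'$ is the normalization of $O$, and $O$ consists of the elements of $O'$ whose classes modulo $\mathfrak m$ lie in~$\kappa$. An element of a reduced $\kappa$-algebra whose square and cube lie in $\kappa$ lies in $\kappa$ itself. This proves the claim.

Next we show that $P=(\Pic^0_Y)_{\mathrm{red}}$ is semiabelian ({\it cf.}~\cite{Geisser}). For a seminormal affine scheme $U$ we have $\Pic(U\times\BA^1)=\Pic U$ by the theorem of Traverso and Swan~\cite{Swan}. A line bundle on $Y\times\BA^1$ is therefore trivial on the sets $U_i\times\BA^1$ for some open cover $\{U_i\}$ of~$Y$. Its transition functions are units, so they are constant along $\BA^1$, and the bundle comes from~$Y$. Thus every map $\BA^1\to P$ is constant, and $P$ has no unipotent part.

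Because $Y$ is reduced and connected, the relative Picard functor of $f$ is an algebraic space locally of finite type over a neighborhood of~$b$~\cite[Thm.~7.3]{Artin}. Semicontinuity of fiber dimension along the identity section shows that $\dim P\ge g$. For the same reason the specialization map on geometric fundamental groups is surjective~\cite[Exp.~X]{SGA1}. We obtain a Frobenius-equivariant injection
$$V_\ell P=H^1(Y,\BQ_\ell(1))\hookrightarrow (V_\ell A^\vee)^I=V_\ell G,$$
where $I$ is the inertia group at $b$ and $G$ is the identity component of the special fiber of the N\'eron model of~$A^\vee$. On the Tate module of a connected commutative algebraic group over $\F_q$ with toric rank $r$ and abelian rank $a$, Frobenius has $r$ eigenvalues of absolute value $q$ and $2a$ of absolute value~$\sqrt q$. So the toric and abelian ranks of $G$ are at least those of $P$, and their sum is at least $g=\dim G$. It follows that $G$ is semiabelian. Hence $A^\vee$ and $A$ are semistable at~$b$.

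Finally, let $K_b$ be the completion of $\F_q(C)$ at $b$ and let $\Phi$ be the component group of $A$ there. The reduced scheme $Y$ has a smooth point, so the torsor $X_{K_b}$ splits over the maximal unramified extension~$K_b^{\mathrm{ur}}$. Its class therefore lies in the group
$$H^1(K_b^{\mathrm{ur}}/K_b,A(K_b^{\mathrm{ur}}))\cong H^1(\F_q,\Phi);$$
see~\cite[Prop.~I.3.8]{Milne} for the isomorphism. The class is nonzero, since a $K_b$-point would specialize to a rational point of the fiber. So $\Phi$ is nontrivial.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{T-inequality}}]
Equation~\eqref{EQ-formula} provides the divisor $L$ and shows that
$$\deg L=h(A)+\sum_{b\in C(k)}\delta_b,$$
where every $\delta_b$ is nonnegative. Suppose that $X$ is pointless, and let $m'$ be the number of points $b\in C(\F_q)$ with $\delta_b<1/6$. Lemmas~\ref{L-fiber} and~\ref{L-height} give
$$\deg L\ge\frac{929}{6480}\,m'+\frac16\bigl(\#C(\F_q)-m'\bigr)\ge\frac{929}{6480}\,\#C(\F_q),$$
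as required.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{T-curve}}]
Suppose that $X$ is pointless and that $-K_X$ is nef. Since $K_X\sim_\BQ f^*(K_C+L)$, we have $\deg L\le2-2\gamma$, where $\gamma$ is the genus of~$C$. Theorem~\ref{T-inequality} now says that
$$\#C(\F_q)\le\frac{6480}{929}(2-2\gamma).$$
This is impossible for $\gamma\ge2$, and also for $\gamma=1$ because a curve of genus $1$ has a rational point. For $\gamma=0$ it says that
$$q+1\le\frac{12960}{929}<14,$$
so $q<13$. This proves the first statement. The second is proved in Section~\ref{S-examples}.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{T-projective}}]
Let $D$ be the union of the prime divisors of $\BP^n$ along which $A$ does not have good reduction. It will suffice to prove two statements:
\begin{enumerate}
\item\label{degree} The degree of $D$ is at most $18\cdot4^{4g^2}(n+1)$.
\item\label{lift} Every rational point of $\BP^n$ outside $D$ is the image of a rational point of~$X$.
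\end{enumerate}
Indeed, a hypersurface of degree at most $q$ cannot contain all of $\BP^n(\F_q)$.

\subsubsection*{Statement~\ref{degree}}
We work over $k$, with $K=k(\BP^n)$. Let $K'$ be the field of definition of the $3$-torsion of $A$, or of the $4$-torsion if the characteristic is~$3$. This is a Galois extension of $K$ of degree at most $e=4^{4g^2}$. By Raynaud's criterion~\cite[Exp.~IX, Prop.~4.7]{SGA7}, the variety $A$ is semistable along every prime divisor of the normalization $B'$ of $\BP^n$ in~$K'$. Write $D=D_1+D_2$, where $A$ has potentially good reduction along the components of $D_1$ but not along those of~$D_2$.

Let $\Gamma$ be a component of~$D_1$. Then $A$ is not semistable along $\Gamma$, so $\delta_\Gamma>0$ by Lemma~\ref{L-defect}. If the fiber over the generic point of $\Gamma$ is not reduced then $\delta_\Gamma\ge1/2$. Otherwise $a_\Gamma$ is an integer, while the denominator of $s_\Gamma$ is at most~$e$. In both cases $\delta_\Gamma\ge1/e$, and so
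$$\deg L\ge\deg M+(\deg D_1)/e.$$

Choose an open set $U\subset\BP^n$, with complement of codimension at least $2$, such that~\eqref{EQ-formula} holds over $U$, the preimage $U'$ of $U$ in $B'$ is regular, and $A$ extends to a semiabelian scheme over~$U'$. The divisor of $\eta$, as a section of the bundle of invariant $g$-forms on this scheme, is the pullback of~$M$. Let $\Sigma\subset U$ be a general line, and let $C'$ be the normalization of an irreducible component of its preimage in~$U'$. The degree $e'$ of $C'$ over $\Sigma$ is at most~$e$. Pulling back our semiabelian scheme gives a semistable abelian variety over $k(C')$ of height $e'\deg M$. It has bad reduction above each of the $\deg D_2$ points of $\Sigma\cap D_2$. Lemma~\ref{L-height} shows that $e'\deg M\ge(\deg D_2)/18$, and hence
$$\deg L\ge\frac{\deg D}{18e}.$$
On the other hand, the degree of $K_X$ on a curve in $X$ that maps onto $\Sigma$ is a positive multiple of $\deg L-(n+1)$. Since $-K_X$ is nef, we have $\deg L\le n+1$. This proves statement~\ref{degree}.

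\subsubsection*{Statement~\ref{lift}}
Let $b$ be a rational point outside~$D$. By purity of the branch locus, $V_\ell A$ extends to a lisse sheaf on $\BP^n\setminus D$. Choose a morphism $\Spec\F_q[[t]]\to\BP^n$ that takes the closed point to $b$ and the generic point to the generic point; any $n$ algebraically independent power series without constant terms will provide one. Put $F=\F_q((t))$. By the criterion of N\'eron, Ogg, and Shafarevich, $A_F$ has good reduction. Let $A_0$ be the reduced abelian variety, and let $\varphi$ be an element of the absolute Galois group of $F$ that lifts the geometric Frobenius.

Translations act trivially on cohomology, so the torsor $X_F$ has the same cohomology as $A_F$, compatibly with the Galois action. Therefore
$$\sum_i(-1)^i\operatorname{Tr}\bigl(\varphi\mid H^i(X_{\bar F},\BQ_\ell)\bigr)=\#A_0(\F_q)\ne0.$$
The pullback of $X$ to $\F_q[[t]]$ is proper, so these cohomology groups are also those of the geometric fiber over $b$ with coefficients in the complex of nearby cycles~\cite[Exp.~XIII]{SGA7}. The Grothendieck--Lefschetz formula expresses the left-hand side as a sum of local traces indexed by the rational points of that fiber. The sum is nonzero, so there is at least one such point. This proves statement~\ref{lift}.
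\end{proof}

\section{Examples of pointless fibrations over $\F_{11}$}
\label{S-examples}

Pointless K3 surfaces over $\F_{11}$ are constructed in~\cite{AEKS} and~\cite{BT}. We need one with a genus-$1$ fibration, and for completeness we give an example that can be checked by hand.

Let $Q\cong\BP^1$ be the conic $x_1^2+x_2^2+x_3^2=0$ over $\F_{11}$, and let $S$ be the double cover of $Q\times Q$ defined by
$$w^2=x_1^2y_1^2+x_2^2y_2^2+x_3^2y_3^2.$$

We first check that the branch curve is smooth. Squaring the coordinates maps $Q$ to the line $H$ given by $u_1+u_2+u_3=0$, and this map is \'etale except over the three points where a coordinate vanishes. The equation $\sum u_iv_i=0$ defines the graph of an automorphism of $H$, and the branch curve is the preimage of this graph. So the branch curve can be singular only over a pair $(u,v)$ in which both $u$ and $v$ are permutations of $(0,1,-1)$. For such a pair $\sum u_iv_i$ is $\pm1$ or $\pm2$, so the pair is not on the graph. The branch curve is thus a smooth curve of bidegree $(4,4)$. Hence $S$ is a K3 surface, and its projection to the first factor is an abelian fibration of relative dimension~$1$.

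The nonzero squares in $\F_{11}$ are $1$, $3$, $4$, $5$, and~$9$. Since $-1$ is not among them, no coordinate of a rational point of $Q$ is zero. The solutions of $1+s+s'=0$ in nonzero squares are $(1,9)$, $(9,1)$, and $(5,5)$, and we have $(1,5,5)=5\cdot(9,1,1)$. So if $(x,y)$ is a rational point of $Q\times Q$, then after scaling $x$ and permuting the indices we may assume that $(x_1^2,x_2^2,x_3^2)=(9,1,1)$. Then
$$x_1^2y_1^2+x_2^2y_2^2+x_3^2y_3^2=8y_1^2,$$
which is not a square. Thus $S$ is pointless.

Finally, let $E$ be any elliptic curve over~$\F_{11}$. For every $d\ge2$ the product $S\times E^{d-2}$ is pointless, has trivial canonical class, and is an abelian fibration over~$Q$. This completes the proof of Theorem~\ref{T-curve}.

\end{document}
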